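\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\integer}{\mathbb{Z}}
\newcommand{\rational}{\mathbb{Q}}
\newcommand{\complex}{\mathbb{C}}
\newcommand{\tK}[1]{{}^{#1}K}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[The decomposition formula for twisted orbifold K-theory]{An elementary proof of the decomposition formula for twisted orbifold K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 19L47, 19L50; Secondary 55N15, 55N91}
\keywords{Twisted orbifold K-theory, decomposition formula, fixed points, stringy product}

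\begin{abstract}
We give a direct proof of the Becerra--Uribe formula, which expresses the twisted K-theory of a quotient by a finite abelian group $G$ in terms of fixed point sets and cyclotomic fields, compatibly with products.

Two $2\times2$ matrices reduce the space to a fixed point set, and an induced bundle gives the inverse map there. No long exact sequences, cell decompositions or projective characters are needed. The proof applies to all compact $G$-spaces and inverts only the order of $G$.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the formula
\begin{equation}\label{BU formula}
\tK{\beta}_G^*(X)\otimes\rational\;\cong\;\prod_{g\in T}\left(K^*(X^g)\otimes\rational(\zeta_{|g|})_\beta\right)^G
\end{equation}
of Becerra and Uribe, where $G$ is a finite abelian group, $\beta$ is a 2-cocycle, and $T$ consists of one generator of each cyclic subgroup of $G$. This formula and its compatibility with tensor products \cite[Thms.~3.6 and 3.7]{BU} are the basis of their calculation of the twisted stringy product of Adem--Ruan--Zhang \cite{ARZ}. We will prove both statements directly from the definition of K-theory. The untwisted first part of \cite{BU} does not depend on them and is not treated here.

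The proof in \cite{BU} rests on the decomposition theorem of Adem and Ruan \cite[Thm.~7.4]{AR}, a twisted form of the theorem of Atiyah and Segal \cite{AS}. In that approach one needs Mayer--Vietoris sequences for both sides, settles the orbits $G/H$ by the character theory of projective representations, and then argues by induction over cells. The generalization of Dove, Schick and Vel\'asquez \cite{DSV} follows the same plan and takes the case of orbits from \cite{AR}. The other classical route goes through Segal's localization theorem \cite[Prop.~4.1]{Segal}, whose proof also uses K-theory as a cohomology theory.

Our proof stays within the Grothendieck group of bundles. The main step is to extend a bundle map that is invertible over $X^g$ arbitrarily to $X$, and then to repair the extension. Placing it in a $2\times2$ matrix together with a function $f$ that transforms by a character $\chi$ makes it invertible wherever $f\neq0$. The price is a factor $1-\chi(g)$, which is a unit. On $X^g$ itself the inverse map is given by an induced bundle. The only representation theory involved is Fourier inversion on $G$, and not even the homotopy invariance of K-theory is used.

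The ingredients are classical. Splitting the representation ring over cyclic subgroups and using induction goes back to Artin. For decompositions of this kind with $|G|$ inverted, see tom Dieck \cite[\S7.7]{tD} in topology, and Vistoli \cite{Vistoli} and Tabuada--Van den Bergh \cite{TV} in algebraic geometry; the last paper allows twistings. Lemma \ref{lemma fixed} below is a case of Segal's theorem, with the denominators $1-\chi$ familiar from Thomason's concentration theorem \cite{Thomason}. Our matrices are the product formula for complexes of Atiyah--Bott--Shapiro \cite{ABS} and its self-adjoint version, as in Karoubi \cite{Karoubi}. The contribution of this paper is to combine these so that the cohomological machinery and the calculation on orbits both disappear.

In Section \ref{section map} we define the map in (\ref{BU formula}), and in Section \ref{section formula} we prove that it is a multiplicative isomorphism. We finish with some complements, on which the proof does not depend. Two of them concern hypotheses that are used in \cite{BU} but not repeated in the statement given there: the formula can fail for an infinite complex, and it extends, suitably rewritten, to non-abelian groups.

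\section{Twisted K-theory and the trace map}\label{section map}

Let $G$ be a finite abelian group and $X$ a compact Hausdorff $G$-space, for instance a finite $G$-CW complex. Fix a ring $\Lambda$ with $\integer[1/|G|]\subset\Lambda\subset\rational$. For $g\in G$ of order $n$ put $\Lambda_g=\Lambda[\zeta_n]$, where $\zeta_n=e^{2\pi i/n}$.

\subsection{Twisted bundles}

A normalized 2-cocycle $\beta:G\times G\to S^1$ defines the central extension $\widetilde G=G\times S^1$ with product $(g,c)(h,d)=(gh,\beta(g,h)cd)$. A \emph{twisted bundle} is a $\widetilde G$-equivariant complex vector bundle on which $S^1$ acts by scalar multiplication. The Grothendieck group of twisted bundles over $X$ is $\tK{\beta}_G(X)$, and as usual
\begin{equation}\label{degrees}
\tK{\beta}_G^{-p}(X)=\ker\left(\tK{\beta}_G(X\times S^p)\to\tK{\beta}_G(X\times\{*\})\right).
\end{equation}
We write $\chi E$ for the tensor product of a bundle $E$ with a character $\chi\in\widehat G$. This makes $\tK{\beta}_G(X)$ a module over $R(G)=\integer[\widehat G]$.

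Bundles will carry invariant Hermitian metrics. We use two basic facts on equivariant bundles over compact spaces \cite[Props.~1.1 and 2.4]{Segal}, applied to the compact group $\widetilde G$.
\begin{itemize}
\item[(A)] An equivariant map between two bundles on $X$ that is given over a closed invariant subspace extends equivariantly to $X$.
\item[(B)] Every twisted bundle on $X$ is a direct summand of a product bundle $X\times V$, with $V$ a twisted representation.
\end{itemize}
In (B) the reference provides a representation of $\widetilde G$, and we keep the summand on which $S^1$ acts by scalar multiplication.

\subsection{Trace map}

For $g\in G$ of order $n$ choose a lift $\tilde g\in\widetilde G$ with $\tilde g^n=1$; any lift can be rescaled to such a one. This is the same as choosing a trivialization of $\beta$ over $\langle g\rangle$. For any lift $\tilde h$ of an element $h\in G$ we have
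\begin{equation}\label{commutator}
\tilde g\,\tilde h=\tau_g(h)\,\tilde h\,\tilde g,\qquad\text{where }\tau_g(h)=\beta(g,h)\beta(h,g)^{-1}.
\end{equation}
Hence $\tau_g$, the inverse transgression of $\beta$, is a character of $G$ with $\tau_g^n=1$. Let $G$ act on $K^*(X^g)\otimes\Lambda_g$ by
$$h\cdot(y\otimes z)=h_*y\otimes\tau_g(h)z,\qquad h_*=(h^{-1})^*.$$
For $\Lambda=\rational$ this is the $G$-module $K^*(X^g)\otimes\rational(\zeta_{|g|})_\beta$ of (\ref{BU formula}).

\begin{definition}
For a twisted bundle $E$, let $E_\lambda$ be the $\lambda$-eigenbundle of $\tilde g$ on $E|_{X^g}$. The \emph{trace map} is
$$\Phi_g:\tK{\beta}_G(X)\to\left(K(X^g)\otimes\Lambda_g\right)^G,\qquad
\Phi_g[E]=\sum_{\lambda^n=1}[E_\lambda]\otimes\lambda.$$
\end{definition}

The sum is invariant because, by (\ref{commutator}), $\tilde h$ gives an isomorphism $h_*E_\lambda\cong E_{\tau_g(h)\lambda}$. The map $\Phi_g$ is natural in $X$, so (\ref{degrees}) extends it to all degrees. It is the map used in \cite{BU}, and it satisfies
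\begin{equation}\label{linearity}
\Phi_g(\chi x)=\chi(g)\,\Phi_g(x).
\end{equation}

\section{Decomposition formula}\label{section formula}

We will split $\tK{\beta}_G(X)\otimes\Lambda$ into one factor for each $g\in T$, show that this factor depends only on $X^g$, and invert $\Phi_g$ on it.

\subsection{Splitting of the representation ring}

\begin{lemma}\label{lemma split}
Evaluation of characters gives a ring isomorphism $R(G)\otimes\Lambda\cong\prod_{g\in T}\Lambda_g$.
\end{lemma}

\begin{proof}
Every element of $G$ is uniquely of the form $g^j$ with $g\in T$ and $j\in(\integer/|g|)^\times$. So $\prod_{g\in T}\Lambda_g$ is the ring of functions $z:G\to\complex$ such that $z(g)\in\Lambda_g$ and $z(g^j)$ is the image of $z(g)$ under $\zeta_{|g|}\mapsto\zeta_{|g|}^j$. Characters are such functions. Conversely, such a function is a unique complex linear combination of characters, in which the coefficient of $\chi$ is
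\[
\frac1{|G|}\sum_{h\in G}z(h)\chi(h)^{-1}
=\frac1{|G|}\sum_{g\in T}\Tr_{\rational(\zeta_{|g|})/\rational}\left(z(g)\chi(g)^{-1}\right)\in\Lambda.\qedhere
\]
\end{proof}

For an $R(G)$-module $N$ put $N_g=N\otimes_{R(G)}\Lambda_g$, so that $\chi$ acts on $N_g$ as the scalar $\chi(g)$. By the lemma,
\begin{equation}\label{splitting}
N\otimes\Lambda\cong\prod_{g\in T}N_g.
\end{equation}
In particular $N\mapsto N_g$ preserves kernels and cokernels. Moreover, if $\chi(g)\ne1$ then $1-\chi$ acts invertibly on $N_g$, because $1-\chi(g)$ divides $\prod_{j=1}^{n-1}(1-\zeta_n^j)=n$, where $n=|g|$.

\subsection{Restriction to the fixed point set}

\begin{lemma}\label{lemma fixed}
Restriction induces an isomorphism $\tK{\beta}_G(X)_g\cong\tK{\beta}_G(X^g)_g$.
\end{lemma}

\begin{proof}
It suffices to show that the kernel and the cokernel of $\tK{\beta}_G(X)\to\tK{\beta}_G(X^g)$ are generated by elements annihilated by products of factors $1-\chi$ with $\chi(g)\neq1$.

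Consider the continuous functions $f:X\to\complex$ such that
$$f(hx)=\chi(h)f(x)\quad\text{for some }\chi\in\widehat G\text{ with }\chi(g)\ne1.$$
Such a function vanishes on $X^g$, and multiplication by it is an equivariant map $E\to\chi E$ with adjoint $\bar f$. The open sets $\{f\neq0\}$ cover $X\setminus X^g$. Indeed, if $gx\neq x$ then some continuous function separates $x$ from $gx$. So does one of its isotypic components $f$, and this says that $(\chi(g)-1)f(x)\neq0$.

Call the set of points where a bundle map is not invertible its \emph{singular set}. It is compact. If it misses $X^g$, it is therefore covered by finitely many sets $\{f_i\ne0\}$, with corresponding characters $\chi_1,\dots,\chi_r$.

\smallskip
\emph{Kernel.} Let $[E]-[E']$ restrict to zero. By (B), after adding a product bundle to both $E$ and $E'$, they are isomorphic over $X^g$. By (A) the isomorphism extends to a map $\varphi:E\to E'$, whose singular set misses $X^g$. For $f$ and $\chi$ as above, replace $\varphi$ by
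$$\varphi'=\begin{pmatrix}\varphi&-\bar f\\ f&\varphi^*\end{pmatrix}:E\oplus\chi E'\longrightarrow E'\oplus\chi E.$$
This multiplies the difference of source and target by $1-\chi$. The new source and target have the same rank, and
$$\varphi'^*\varphi'=(\varphi^*\varphi+|f|^2)\oplus(\varphi\varphi^*+|f|^2),$$
so $\varphi'$ is invertible wherever $\varphi$ is invertible or $f\neq0$. Using $f_1,\dots,f_r$ in turn we arrive at an isomorphism. Hence $\prod_i(1-\chi_i)\,([E]-[E'])=0$.

\smallskip
\emph{Cokernel.} Let $F$ be a twisted bundle on $X^g$. By (B), $F\oplus F^\perp=E|_{X^g}$ for a product bundle $E$ on $X$. By (A), and taking the self-adjoint part, the map $1\oplus(-1)$ extends to an equivariant self-adjoint endomorphism $a$ of $E$. Over $X^g$ it is invertible, and its positive part (the sum of the eigenspaces with positive eigenvalue) is $F$. Replace $a$ by the self-adjoint map
$$a'=\begin{pmatrix}a&\bar f\\ f&-a\end{pmatrix}:E\oplus\chi E\longrightarrow E\oplus\chi E.$$
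Over $X^g$ the positive part becomes $F\oplus\chi F^\perp$, whose class is $(1-\chi)[F]+[\chi E|_{X^g}]$. In the cokernel it has thus been multiplied by $1-\chi$. Since
$$a'^2=(a^2+|f|^2)\oplus(a^2+|f|^2),$$
$a'$ is invertible wherever $a$ is invertible or $f\neq0$. Using $f_1,\dots,f_r$ in turn we arrive at a self-adjoint map $b$ that is invertible on all of $X$. Its positive part is a twisted bundle on $X$, namely the image of the projection $\frac12(1+b|b|^{-1})$. Hence $\prod_i(1-\chi_i)\,[F]$ is zero in the cokernel.
\end{proof}

\subsection{The inverse on the fixed point set}

By (\ref{linearity}), $\Phi_g$ induces a $\Lambda_g$-linear map on $\tK{\beta}_G(X^g)_g$, which we denote by the same symbol.

\begin{lemma}\label{lemma inverse}
The map $\Phi_g:\tK{\beta}_G(X^g)_g\to\left(K(X^g)\otimes\Lambda_g\right)^G$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $C=\langle g\rangle$, let $m=[G:C]$, and let $\widetilde C=\langle\tilde g\rangle\times S^1$ be the preimage of $C$ in $\widetilde G$. A $\widetilde C$-bundle $W$ on $X^g$ induces the $\widetilde G$-bundle $\Ind W=\bigoplus_{h\in G/C}\tilde hW$, where the underlying bundle of $\tilde hW$ is $h_*W$. For any $\widetilde G$-bundle $E$, the map $\tilde h(v\otimes w)\mapsto\tilde hv\otimes\tilde hw$ is an isomorphism
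\begin{equation}\label{projection}
\Ind(E\otimes W)\cong E\otimes\Ind W.
\end{equation}

For an ordinary bundle $F$ on $X^g$ and a $|g|$-th root of unity $\lambda$, let $F(\lambda)$ be $F$ with $\tilde g$ acting by $\lambda$ and $S^1$ by scalar multiplication. Define
$$I:K(X^g)\otimes\Lambda_g\to\tK{\beta}_G(X^g)_g,\qquad I([F]\otimes z)=z\,[\Ind F(1)].$$
Characters of $C$ extend to $G$, so $\lambda=\chi(g)$ for some $\chi\in\widehat G$, and (\ref{projection}) gives $I([F]\otimes\lambda)=[\chi\Ind F(1)]=[\Ind F(\lambda)]$. A twisted bundle $E$ on $X^g$ equals $\bigoplus_\lambda E_\lambda(\lambda)$ as a $\widetilde C$-bundle. Using (\ref{projection}) again we get
$$I\Phi_g[E]=[\Ind E]=[E\otimes\complex[G/C]]=m[E],$$
because the character of $\complex[G/C]$ takes the value $m$ at $g$.

In the other order, (\ref{commutator}) shows that $\tilde g$ acts on the summand $\tilde hF(1)$ by $\tau_g(h)$. Therefore
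$$\Phi_gI([F]\otimes z)=\sum_{h\in G/C}h_*[F]\otimes\tau_g(h)z=\sum_{h\in G/C}h\cdot([F]\otimes z),$$
and $\Phi_gI$ is multiplication by $m$ on the invariants. Thus $\frac1mI$ is the inverse of $\Phi_g$.
\end{proof}

\subsection{The formula and its compatibility with products}

Taking $\Lambda=\rational$ in the next two statements gives \cite[Thms.~3.6 and 3.7]{BU}.

\begin{theorem}[Decomposition formula]\label{main theorem}
Let $G$ be a finite abelian group, $\beta$ a 2-cocycle on $G$ and $X$ a compact Hausdorff $G$-space. If $T\subset G$ consists of one generator of each cyclic subgroup, then the trace maps give a natural isomorphism
$$(\Phi_g)_{g\in T}:\tK{\beta}_G^*(X)\otimes\Lambda\stackrel{\cong}{\longrightarrow}\prod_{g\in T}\left(K^*(X^g)\otimes\Lambda_g\right)^G.$$
\end{theorem}

\begin{proof}
In degree zero the map is the composite
$$\tK{\beta}_G(X)\otimes\Lambda\to\prod_{g\in T}\tK{\beta}_G(X)_g\to\prod_{g\in T}\tK{\beta}_G(X^g)_g\to\prod_{g\in T}\left(K(X^g)\otimes\Lambda_g\right)^G$$
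of the isomorphisms of (\ref{splitting}), Lemma \ref{lemma fixed} and Lemma \ref{lemma inverse}. For the other degrees apply this to $X\times S^p$ and to $X$, and take kernels as in (\ref{degrees}).
\end{proof}

For two cocycles $\beta_1,\beta_2$ with chosen lifts $(g,c_1),(g,c_2)$, we use the lift $(g,c_1c_2)$ for $\beta_1\beta_2$. In other words the trivializations are multiplied, as they are in \cite{BU}.

\begin{theorem}\label{product theorem}
For $x_1\in\tK{\beta_1}_G^*(X)$ and $x_2\in\tK{\beta_2}_G^*(X)$, the product $x_1x_2\in\tK{\beta_1\beta_2}_G^*(X)$ satisfies
$$\Phi_g(x_1x_2)=\Phi_g(x_1)\,\Phi_g(x_2)$$
in the ring $K^*(X^g)\otimes\Lambda_g$. In particular, for $\beta=1$ and $\tilde g=(g,1)$, the map of Theorem \ref{main theorem} is an isomorphism of rings.
\end{theorem}

\begin{proof}
The lift $(g,c_1c_2)$ acts on $E\otimes E'$ as $(g,c_1)\otimes(g,c_2)$. Hence $(E\otimes E')_\lambda=\bigoplus_{\mu\nu=\lambda}E_\mu\otimes E'_\nu$, which is the claim in degree zero. The other products are defined by tensor products over $X\times S^p\times S^q$, so for them the claim follows by naturality.
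\end{proof}

\section{Examples and complements}

\subsection{Examples}

\begin{example}
When $X$ is a point, Theorem \ref{main theorem} identifies the group of twisted representations, tensored with $\Lambda$, with the product of the $\Lambda_g$ over those $g\in T$ for which $\tau_g=1$. The calculation on which the inductive proof is based is thus a consequence of ours.
\end{example}

\begin{example}
Let $g$ generate $\integer/2$ and act on $S^2\subset\mathbb R\times\complex$ by $(t,z)\mapsto(t,-z)$, with $\beta=1$. Let $F$ be the trivial line over the pole $t=1$ and zero over the pole $t=-1$. In Lemma \ref{lemma fixed} we may take $a=t$, which is singular along the equator. One step with $f=z$ gives
$\left(\begin{smallmatrix}t&\bar z\\ z&-t\end{smallmatrix}\right)$,
whose positive part is the Hopf bundle.
\end{example}

\begin{example}
The induction on the number of cells in \cite{BU} presupposes a finite complex, and (\ref{BU formula}) is false for general infinite ones. Let $G=\integer/2$ act antipodally on $S^\infty$, let $\beta=1$, and let $\chi$ be the sign character. Both trace maps vanish on $1-\chi$. But the restriction of this class to $K_G(S^{2k+1})=K(\mathbb RP^{2k+1})$ has order $2^k$ \cite[Thm.~7.3]{Adams}, so $1-\chi$ is nonzero in $K_G(S^\infty)\otimes\rational$. By naturality, the formula does hold for every $G$-CW complex if each side is replaced by its inverse limit over the finite subcomplexes.
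\end{example}

\subsection{Non-abelian groups}

Now let $G$ be any finite group. It need not act on $X^g$, so (\ref{BU formula}) has to be rewritten. For a cyclic subgroup $C=\langle g\rangle$, Lemma \ref{lemma split} provides the idempotent $e_C\in R(C)\otimes\Lambda$ whose character is $1$ on the generators of $C$ and $0$ elsewhere. Theorem \ref{main theorem} for the group $C$ gives
$$P_C:=e_C\left(\tK{\beta}_C^*(X)\otimes\Lambda\right)\cong K^*(X^g)\otimes\Lambda_g.$$
Transport of bundles by $h\in G$ maps $P_C$ to $P_{hCh^{-1}}$, so $G$ acts on the product of the $P_C$ over all cyclic subgroups. For abelian $G$ this is the previous action, by (\ref{commutator}). The usual Artin induction argument now gives the general formula.

\begin{proposition}
For any finite group $G$ and compact Hausdorff $G$-space $X$, the map $\rho(x)=(e_C\Res_Cx)_C$ is an isomorphism $\tK{\beta}_G^*(X)\otimes\Lambda\cong\left(\prod_CP_C\right)^G$, compatible with products.
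\end{proposition}

\begin{proof}
The map $\rho$ takes invariant values and preserves products. Define induction for bundles on $X$ as in Lemma \ref{lemma inverse}, and put $\sigma(y)=\sum_C[G:C]^{-1}\Ind_C^Gy_C$. By (\ref{projection}), $\sigma\rho$ is multiplication by $\sum_C[G:C]^{-1}\Ind_C^Ge_C$. This element is $1$, since its character at $k\in G$ is
$$\frac1{|G|}\sum_C\#\{h\in G\mid h^{-1}kh\text{ generates }C\}=1.$$
For a cyclic subgroup $D$, grouping the summands of an induced bundle by double cosets gives
$$e_D\Res_D\Ind_C^Gy_C=\sum_{DhC}e_D\Ind_B^D\Res_B(h\cdot y_C),\qquad B=D\cap hCh^{-1}.$$
Both $e_D$ and $e_{hCh^{-1}}$ restrict to zero on proper subgroups, so a term vanishes unless $D=B=hCh^{-1}$. Hence $\rho\sigma(y)=\frac1{|G|}\sum_{h\in G}h\cdot y$, which equals $y$ when $y$ is invariant.
\end{proof}

\end{document}
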